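\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Degenerate solutions of the metrizability equation]{Degenerate solutions of the metrizability equation: the stratification via Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flood and Gover described the stratification of a projective manifold by a solution of the metrizability equation whose prolongation is nondegenerate or has corank one. We give a short proof of their two theorems. The main input is that the determinant of the solution and its gradient form a column of the adjugate of the prolongation. No tractor connection, prolonged differential system or Weyl curvature is used, and the finer stratification in the corank one case becomes an instance of the nondegenerate case. One global clause of the original statement is false: orientability does not force the degeneracy locus to separate. We give a counterexample on $S^1\times S^3$ and the exact condition that replaces it.
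\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A solution of a natural overdetermined equation often divides a manifold into pieces that carry different geometries. For normal solutions of first BGG equations, those given by parallel tractors, this is explained by the curved orbit decompositions of \v{C}ap, Gover and Hammerl \cite{CGH}. Other solutions have to be treated by other means.

A basic example comes from the search for metrics with prescribed geodesics. Let $(M,\bp)$ be a projective manifold of dimension $n\geq2$, so that $\bp$ is a class of torsion free connections with the same unparametrized geodesics. By work of Sinjukov and Mike\v{s} \cite{Sinj,Mik} (see also \cite{EM}), metrics with Levi-Civita connection in $\bp$ correspond to nondegenerate solutions $\zeta\in\Gamma(S^2TM(-2))$ of the \emph{metrizability equation}
\begin{equation}\label{meteq}
\operatorname{trace-free}(\nabla_c\zeta^{ab})=0 .
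\end{equation}
For any solution put $\tau:=\det\zeta$, a density of weight $2$, and let $\cD(\zeta):=\{\tau=0\}$ be the \emph{degeneracy locus}. Off this locus the metric is given by
\begin{equation}\label{metric}
g^{-1}=|\tau|\,\zeta .
\end{equation}
The solution also has a prolongation $L(\zeta)$, a symmetric bilinear form on the rank $n+1$ cotractor bundle, which is written out in Section \ref{eqsec}. Flood and Gover \cite{FG} found the structure of $\cD(\zeta)$ when $L(\zeta)$ has constant rank $n+1$ or $n$, without assuming normality. We reprove their results, Theorems 1.1 and 1.2 of \cite{FG}, in the following form. A signature $(p,q,r)$ lists the numbers of positive, negative and zero eigenvalues, and $r=0$ is suppressed.

\begin{theorem}\label{one}
Let $\zeta$ solve \eqref{meteq}, with $L(\zeta)$ nondegenerate. If $L(\zeta)$ is definite, then $\cD(\zeta)$ is empty and $g$ is definite. If $L(\zeta)$ has signature $(p+1,q+1)$ with $p,q\geq0$, then $M_0:=\cD(\zeta)$ is empty or a smoothly embedded separating hypersurface with defining density $\tau$, and the following hold.

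\noindent (i) $M=M_+\sqcup M_0\sqcup M_-$, where $\zeta$ has signature $(p+1,q)$ on $M_+$, signature $(p,q,1)$ on $M_0$, and signature $(p,q+1)$ on $M_-$.

\noindent (ii) $\zeta$ induces a conformal structure of signature $(p,q)$ on $M_0$.

\noindent (iii) On $M_\pm$ the metric $g$ has the signature of $\zeta$, and $\nabla^g\in\bp$.

\noindent (iv) $g|_{M_\pm}$ is projectively compact of order $2$ along $M_0$. In particular, if $M$ is closed, then $M\setminus M_\mp$ is an order $2$ projective compactification of $(M_\pm,g)$.
\end{theorem}

\begin{theorem}\label{two}
Let $M$ be connected and let $\zeta$ solve \eqref{meteq}, with $L(\zeta)$ of signature $(p,q,1)$ and $\Sigma:=\cD(\zeta)\neq M$. On $M\setminus\Sigma$ the metric $g$ is scalar-flat of signature $(p,q)$, and $\nabla^g\in\bp$. If $\Sigma\neq\varnothing$, the following also hold.

\noindent (i) $\Sigma$ is a smoothly embedded hypersurface. Locally $(-1)^q\tau$ has a smooth square root $\sigma$, unique up to sign, and $\sigma$ is a defining density of weight $1$ for $\Sigma$. This root is always globally defined on a canonical double cover $\widetilde M$. It exists globally on $M$ if and only if $\Sigma$ is separating, as happens whenever $H^1(M;\mathbb Z_2)=0$. In that case $M=M_+\sqcup\Sigma\sqcup M_-$ with $M_\pm=\{\pm\sigma>0\}$.

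\noindent (ii) $\Sigma$ is totally geodesic and inherits a projective structure $\hat\bp$.

\noindent (iii) $g$ is projectively compact of order $1$ along each side of $\Sigma$. If $M$ is closed, then $\{\sigma\geq0\}\subset\widetilde M$ is an order $1$ projective compactification of $(M\setminus\Sigma,g)$. If $\Sigma$ is also separating, then $M\setminus M_\mp$ is one of $(M_\pm,g)$.

\noindent (iv) $\zeta$ restricts to a solution $\hat\zeta$ of the metrizability equation of $(\Sigma,\hat\bp)$, and $\Sigma=\Sigma_+\sqcup\Sigma_0\sqcup\Sigma_-$, where $\hat\zeta$ has signature $(p,q-1)$, $(p-1,q-1,1)$ and $(p-1,q)$ respectively. If nonempty, $\Sigma_0$ is a separating hypersurface of $\Sigma$ with a conformal structure of signature $(p-1,q-1)$, and the metrics defined by $\hat\zeta$ on $\Sigma_\pm$ are projectively compact of order $2$ along it.
\end{theorem}

Strata may be empty. Connectedness is assumed as in \cite[Theorems 4.11 and 4.14]{FG}; our references are to the arXiv version. We depart from \cite{FG} in one clause. It is asserted there that $\Sigma$ separates, and $\sigma$ is global, as soon as $M$ and $\Sigma$ are orientable. Example \ref{ex} shows that this is false, even for closed $M$. Part (i) gives the necessary and sufficient condition instead, and part (iii) gives a compactification in all cases.

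The application to manifolds with boundary, \cite[Corollary 1.3]{FG}, follows as well. It needs no orientability.

\begin{corollary}\label{cor}
Let $g$ be a pseudo-Riemannian metric on the interior of an $n$-manifold with boundary $\overline M$. Suppose that $[\nabla^g]$ extends smoothly to $\overline M$, but that $\nabla^g$ extends to no neighbourhood of a boundary point. Then $\zeta:=\vol(g)^{2/(n+1)}g^{-1}$ extends smoothly to $\overline M$. If $L(\zeta)$ has rank $n$ on $\overline M$, then $g$ is projectively compact of order $1$.
\end{corollary}

For normal solutions these structures appear in \cite{CGH,CGM,CG1}; see \cite{BH} for a recent account of the Ricci-flat case. The proof of Theorem \ref{one} in \cite{FG} follows \v{C}ap and Gover \cite{CG3} in inverting $L(\zeta)$ and applying the tractor connection to the inverse. A c-projective analogue of that theorem is given in \cite{FG2}. The proof of Theorem \ref{two} in \cite{FG} is considerably longer, and rests on the Eastwood--Matveev formula for the tractor derivative of $L(\zeta)$ in terms of curvature. It first constructs $\Sigma_0$ using an auxiliary tractor projection (Proposition 4.12 there). It then proves a tangency identity for the Weyl tensor off $\Sigma_0$ and extends it by continuity (Lemma 4.13). Total geodesy is deduced from this identity.

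Three observations remove those steps. First, Cramer's rule exhibits $(\frac12\nabla\tau,\tau)$ as a column of the adjugate of $L(\zeta)$, which gives the smoothness of the degeneracy locus in both theorems. Second, differentiating the equations for the kernel of $L(\zeta)$ and cancelling a factor of $\sigma$ gives total geodesy at all points of $\Sigma$ at once. Third, neither argument uses the value of the bottom slot of $L(\zeta)$. So the proof of Theorem \ref{one} applies on $\Sigma$ as it stands, with no need to compute $L(\hat\zeta)$.

Some ingredients are borrowed. The factorization of the adjugate in corank one, and the passage to the closure of $\{\sigma\neq0\}$, come from \cite{FG}. Jacobi's formula for $\nabla\tau$ is also used there, to identify the conormal of $M_0$. That the nondegenerate case needs no explicit curvature terms was noted in \cite{CG3}. No result of \cite{FG} is assumed.

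Section \ref{background} fixes conventions. Section \ref{eqsec} contains the adjugate identity, and Section \ref{results} contains the proofs and the example.

\section{Projective Densities and Projective Compactification}\label{background}

Conventions follow \cite{BEG}. The oriented line bundles $\cE(w)$ are the real powers of the bundle of volume densities, normalized so that this bundle is $\cE(-n-1)$. Two connections in $\bp$ are related by
\[
\nabla'_u v=\nabla_u v+\Upsilon(u)v+\Upsilon(v)u
\]
for a $1$-form $\Upsilon$. We write $\nabla'=\nabla+\Upsilon$. On $\cE(w)$ one then has $\nabla's=\nabla s+w\Upsilon s$. Hence a nowhere zero density $s$ of weight $w\neq0$ is parallel for exactly one $\nabla^s\in\bp$. Such a connection is called a \emph{scale}. It is flat on densities, so $\nabla_a\nabla_b\sigma$ is symmetric for every density $\sigma$. When computing in a scale we use $|s|$ to trivialize all $\cE(w)$, and we take determinants and adjugates in frames of unit volume.

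A \emph{defining density} for a hypersurface is a density which vanishes exactly on it and has nonzero derivative there. The hypersurface is \emph{separating} if it has a global defining density. A connection $\nabla$ on one side of a hypersurface is \emph{projectively compact of order $w$} along it if, locally, $\nabla+\frac{dr}{wr}$ extends smoothly to the hypersurface for some defining function $r$. A metric has this property if its Levi-Civita connection does. The following criterion is part of \cite[Proposition 2.3]{CG1}.

\begin{lemma}\label{compact}
If $s$ is a defining density of weight $w>0$, then $\nabla^s$ is projectively compact of order $w$ along each side of $\{s=0\}$.
\end{lemma}

\begin{proof}
Locally write $s=rs_0$, with $s_0$ nowhere zero and $r>0$ on the chosen side. Then $\nabla^ss_0=-\frac{dr}{r}s_0$. So $\nabla^s+\frac{dr}{wr}=\nabla^{s_0}$, which is smooth.
\end{proof}

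\section{The Metrizability Equation and its Adjugate}\label{eqsec}

In a scale $\nabla$, the projectively invariant equation \eqref{meteq} reads
\begin{equation}\label{E}
\nabla_c\zeta^{ab}=-\delta_c^a\lambda^b-\delta_c^b\lambda^a ,
\end{equation}
where necessarily $\lambda^a=-\frac1{n+1}\nabla_b\zeta^{ab}$. For any $\rho\in\Gamma(\cE(-2))$ we call
\begin{equation}\label{H}
H=\begin{pmatrix}\zeta^{ab}&\lambda^a\\ \lambda^b&\rho\end{pmatrix}
\end{equation}
a \emph{bordering} of $\zeta$. It is a symmetric bilinear form on pairs $(\mu,\sigma)\in T^*M(1)\oplus\cE(1)$, and it restricts to $\zeta$ on the hyperplane $\sigma=0$. These definitions also make sense for $n=1$. We allow this in Lemmas \ref{key} and \ref{LC} and Proposition \ref{nondeg}, since $\Sigma$ may be a curve.

For $n\geq2$, the prolongation $L(\zeta)$ is the bordering with
\begin{equation}\label{rho}
\rho=\frac1n\Big(\frac1{n-1}\Ric_{ab}\zeta^{ab}-\nabla_a\lambda^a\Big).
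\end{equation}
Replacing $\nabla$ by another scale $\nabla+\Upsilon$ changes this matrix only by the change of splitting $(\mu,\sigma)\mapsto(\mu+\sigma\Upsilon,\sigma)$; see \cite[Proposition 3.1]{CGM} or \cite{EM}. So its signature and determinant do not depend on the scale.

\begin{lemma}\label{key}
For any bordering $H$ of a solution $\zeta$, the last column of $\adj H$ is $(\frac12\nabla\tau,\tau)$. Consequently
\begin{equation}\label{cramer}
H\begin{pmatrix}\frac12\nabla\tau\\ \tau\end{pmatrix}=\begin{pmatrix}0\\ \det H\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
Put $A=\adj\zeta$. By cofactor expansion, the last column of $\adj H$ is $(-A\lambda,\tau)$. By Jacobi's formula and \eqref{E},
\[
\nabla_c\tau=A_{ab}\nabla_c\zeta^{ab}=-2A_{cb}\lambda^b .
\]
Equation \eqref{cramer} is now the last column of $H\adj H=(\det H)\operatorname{id}$.
\end{proof}

This also yields the known description of the open strata \cite{EM,CG3}.

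\begin{lemma}\label{LC}
Off $\cD(\zeta)$, the metric \eqref{metric} has Levi-Civita connection $\nabla^\tau\in\bp$. For $n\geq2$ its scalar curvature is $n(n-1)\sgn(\tau)\det L(\zeta)$.
\end{lemma}

\begin{proof}
In the scale $\nabla^\tau$, the first row of \eqref{cramer} gives $\lambda=0$. Hence $\zeta$ and $g$ are parallel. By \eqref{rho}, $\det L(\zeta)=\tau\rho=\frac{1}{n(n-1)}\tau\zeta^{ab}\Ric_{ab}$.
\end{proof}

\section{The Strata and their Geometries}\label{results}

From now on we work in a scale $\nabla$ defined on all of $M$.

\subsection{Nondegenerate prolongation: the order 2 case}

Theorem \ref{one} is the case $H=L(\zeta)$ of the following.

\begin{proposition}\label{nondeg}
Let $n\geq1$. The conclusions of Theorem \ref{one} hold with any nondegenerate bordering $H$ of $\zeta$ in place of $L(\zeta)$.
\end{proposition}

\begin{proof}
If $H$ is definite, so is its restriction $\zeta$. Suppose that $H$ has signature $(p+1,q+1)$.

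Where $\tau\neq0$, the form $\zeta$ is a nondegenerate restriction of $H$ to a hyperplane. It therefore has signature $(p+1,q)$ or $(p,q+1)$, according as $(-1)^q\tau$ is positive or negative. This defines $M_\pm$.

At a point where $\tau=0$, put $N=(\frac12\nabla\tau,0)$. By \eqref{cramer},
\[
H\big(N,(\mu,\sigma)\big)=\sigma\det H\qquad\text{for all }(\mu,\sigma).
\]
Since $\det H\neq0$, we have $N\neq0$. Thus $\tau$ is a defining density for $M_0$. The same formula shows that $N$ is null and that $N^\perp$ is the hyperplane $T^*M(1)$. So $\zeta=H|_{N^\perp}$ has kernel $\R N$, and it induces a form of signature $(p,q)$ on
\[
N^\perp/\R N=T^*M_0\otimes\cE(1).
\]
As $\cE(1)$ is a line bundle, this form defines a conformal structure on $M_0$. This proves (i) and (ii). Part (iii) is Lemma \ref{LC}, and (iv) is Lemma \ref{compact} with $s=\tau$.
\end{proof}

\subsection{Prolongation of corank one: the order 1 case}

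In the next two lemmas $M$ is connected, $H$ is a bordering of signature $(p,q,1)$, and $\Sigma=\cD(\zeta)\neq M$.

\begin{lemma}\label{root}
Near each point there is a smooth density $\sigma$ of weight $1$ such that $\tau=(-1)^q\sigma^2$ and $(\nabla\sigma,\sigma)$ spans $\ker H$. In particular, $\Sigma$ is empty or a hypersurface with local defining density $\sigma$.
\end{lemma}

\begin{proof}
The symmetric matrix $(-1)^q\adj H$ is positive semidefinite of rank one, with image $\ker H$. Locally it equals $I\otimes I$ for a smooth, nowhere zero section $I=(\mu,\sigma)$ of $\ker H$: divide a column by the square root of its diagonal entry, choosing one where that entry is positive. Lemma \ref{key} gives
\[
(-1)^q\tau=\sigma^2,\qquad \tfrac12(-1)^q\nabla\tau=\sigma\mu .
\]
Hence $\sigma\nabla\sigma=\sigma\mu$. By continuity, $\mu=\nabla\sigma$ on the closure $C$ of $M\setminus\Sigma$.

At a point of $C\cap\Sigma$ we have $\sigma=0$, and so $\nabla\sigma=\mu\neq0$. Near such a point $\Sigma$ is a hypersurface, so the point is interior to $C$. Thus $C$ is open, closed and nonempty, and $C=M$.
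\end{proof}

\begin{lemma}\label{parallel}
The conormal $\mu=\nabla\sigma$ is parallel along $\Sigma$: one has $\nabla_v\mu=0$ for all $v\in T\Sigma$.
\end{lemma}

\begin{proof}
The kernel equations of Lemma \ref{root} are
\begin{equation}\label{K}
\zeta^{ab}\mu_b+\sigma\lambda^a=0,\qquad \lambda^b\mu_b+\rho\sigma=0 .
\end{equation}
Put $B_{cb}=\nabla_c\mu_b$ and $\psi_c{}^a=\nabla_c\lambda^a+\rho\delta_c^a$. Differentiate \eqref{K}. In the first equation, \eqref{E} contributes $-\delta_c^a\lambda^b\mu_b-\mu_c\lambda^a=\rho\sigma\delta^a_c-\mu_c\lambda^a$, and the last term cancels against $(\nabla_c\sigma)\lambda^a$. We obtain
\begin{equation}\label{dK}
\zeta^{ab}B_{cb}=-\sigma\psi_c{}^a,\qquad
\lambda^bB_{cb}=-\mu_a\psi_c{}^a-\sigma\nabla_c\rho .
\end{equation}
Contract the first of these with $\mu_a$ and use \eqref{K}. This gives $\sigma\lambda^bB_{cb}=\sigma\mu_a\psi_c{}^a$, and we may cancel $\sigma$ because $\{\sigma\neq0\}$ is dense. Adding the result to the second equation of \eqref{dK} gives
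\[
2\lambda^bB_{cb}=-\sigma\nabla_c\rho .
\]
So on $\Sigma$ both $\zeta^{ab}B_{cb}$ and $\lambda^bB_{cb}$ vanish. That is, $(\nabla_u\mu,0)\in\ker H=\R(\mu,0)$ for every vector $u$. Hence $B_{cb}=\kappa_c\mu_b$ for some $\kappa$. Since $B$ is symmetric, $v^cB_{cb}=\kappa_b\mu_cv^c=0$ for $v\in T\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Take $H=L(\zeta)$. Off $\Sigma$ the line $\ker H$ is complementary to $T^*M(1)$, so $\zeta$ has signature $(p,q)$. By Lemma \ref{LC}, $\nabla^g=\nabla^\tau$ and $g$ is scalar-flat.

(i) Lemma \ref{root} provides the local roots $\sigma$. Any other smooth root vanishes on $\Sigma$, so it equals $f\sigma$ with $f$ smooth and $f^2=1$. Thus there are exactly two germs of roots at each point. These germs form a double cover $\widetilde M\to M$, which is trivial if $H^1(M;\mathbb Z_2)=0$. It carries a tautological root $\sigma$, whose sign is reversed by the deck transformation.

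A global root on $M$ is a global defining density. Conversely, let $r$ be a global defining density. Then $\sigma/r$ is smooth and nowhere zero for each local root $\sigma$, and the roots with $\sigma/r>0$ patch together.

(ii) By Lemma \ref{parallel}, differentiation along $\Sigma$ preserves $T\Sigma=\ker\mu$. So $\Sigma$ is totally geodesic, and $\nabla$ restricts to a torsion free connection $\hat\nabla$ on it. Since $\nabla+\Upsilon$ restricts to $\hat\nabla+\Upsilon|_{T\Sigma}$, the class $\hat\bp=[\hat\nabla]$ is well defined.

(iii) Apply Lemma \ref{compact} to $\sigma$, noting that $\nabla^\sigma=\nabla^\tau=\nabla^g$. For the statement on $\widetilde M$, note that $\{\sigma>0\}$ projects diffeomorphically onto $M\setminus\Sigma$.

(iv) Division by $|\mu|$, which has weight $1$, identifies $\cE(-n)|_\Sigma$ with the volume densities of $\Sigma$. It therefore identifies $\cE(w)|_\Sigma$ with the projective densities of weight $w$ on $\Sigma$. The identification respects the connections, because $\mu$ is parallel along $\Sigma$. In particular $\hat\nabla$ is a scale.

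Setting $\sigma=0$ in \eqref{K} shows that $\zeta$ and $\lambda$ are tangent to $\Sigma$. Call their restrictions $\hat\zeta$ and $\hat\lambda$. For $v\in T\Sigma$, equation \eqref{E} becomes
\[
\hat\nabla_v\hat\zeta=-v\otimes\hat\lambda-\hat\lambda\otimes v ,
\]
which is the metrizability equation on $\Sigma$. Finally, along $\Sigma$ the form $H$ descends to a nondegenerate form of signature $(p,q)$ on the quotient by its kernel $\R(\mu,0)$. This quotient is $T^*\Sigma(1)\oplus\cE(1)$, and the induced form is
\[
\begin{pmatrix}\hat\zeta&\hat\lambda\\ \hat\lambda&\rho\end{pmatrix},
\]
a bordering of $\hat\zeta$. Proposition \ref{nondeg}, applied on $\Sigma$, gives all the remaining claims. If $p$ or $q$ is zero, its definite case applies and $\Sigma_0$ is empty.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use \cite[Proposition 3]{CG3}: if the projective structure of a metric on the interior extends smoothly to $\overline M$, then so do $\zeta$ and $L(\zeta)$. Equation \eqref{E} holds on $\overline M$ by continuity, and in the interior $|\tau|\zeta=g^{-1}$. The density $\tau$ vanishes on the boundary, since otherwise $\nabla^\tau$ would extend $\nabla^g$ near a boundary point.

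Having constant rank, $L(\zeta)$ has locally constant signature. The first paragraph of the proof of Lemma \ref{root} then applies, with $C=\overline M$. So locally $\tau=\pm\sigma^2$ with $(\nabla\sigma,\sigma)$ nowhere zero. Thus $\sigma$ is a defining density of weight $1$ for the boundary, and Lemma \ref{compact} applies.
\end{proof}

\subsection{A degeneracy locus that does not separate}

\begin{example}\label{ex}
Let $M=(\R/\pi\mathbb Z)\times S^3$, with coordinate $\theta$ on the first factor and the unit round metric $h$ on the second. Let $\nabla^0$ be the Levi-Civita connection of $d\theta^2+h$. Put $T=\partial_\theta$ and $\varphi=\sin\theta\cos\theta$, and define
\[
\nabla_uv=\nabla^0_uv+\varphi\,h(u,v)\,T,\qquad
\zeta=\sin^2\!\theta\;T\otimes T+h^{-1}.
\]
Both are $\pi$-periodic in $\theta$. The difference tensor $\varphi\,h\otimes T$ is trace-free, so $\nabla$ preserves the product volume, which we use to trivialize densities.

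Since $h_{cd}\zeta^{db}=\delta_c^b-(d\theta)_cT^b$ and $\nabla^0_c\zeta^{ab}=2\varphi\,(d\theta)_cT^aT^b$, we find
\[
\nabla_c\zeta^{ab}=\varphi\,(\delta_c^aT^b+\delta_c^bT^a).
\]
So \eqref{E} holds with $\lambda=-\varphi T$. As $h(T,\cdot)=0$, the terms of the Ricci tensor that are quadratic in the difference tensor vanish, and $\Ric=(2+\varphi')h$. Also $\nabla_a\lambda^a=-\varphi'$. Now \eqref{rho} gives $\rho=\frac14(2+2\varphi')=\cos^2\theta$. Thus $L(\zeta)$ is the quadratic form
\[
(\mu,\sigma)\longmapsto h^{-1}(\mu,\mu)+\big(\mu(T)\sin\theta-\sigma\cos\theta\big)^2 ,
\]
which has signature $(4,0,1)$ everywhere.

Here $\tau=\sin^2\theta$ and $\Sigma=\{0\}\times S^3$. Both $M$ and $\Sigma$ are closed and orientable, yet $M\setminus\Sigma$ is connected. The local root $\sin\theta$ changes sign on going once round the circle.

With $t=-\cot\theta$, the metric on $M\setminus\Sigma$ is $g=dt^2+(1+t^2)h$. This is the four-dimensional spatial Schwarzschild metric, and $M$ is obtained by gluing its two ends along their projective infinities.
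\end{example}

\begin{thebibliography}{99}

\bibitem{BEG} T.N. Bailey, M.G. Eastwood and A.R. Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. \textbf{24} (1994), 1191--1217.

\bibitem{BH} J. Borthwick and Y. Herfray, \emph{Projective and Carrollian geometry at time/space-like infinity on projectively compact Ricci flat Einstein manifolds}, arXiv:2406.01800.

\bibitem{CG3} A. \v{C}ap and A.R. Gover, \emph{Scalar curvature and projective compactness}, J. Geom. Phys. \textbf{98} (2015), 475--481; arXiv:1409.1698.

\bibitem{CG1} A. \v{C}ap and A.R. Gover, \emph{Projective compactifications and Einstein metrics}, J. Reine Angew. Math. \textbf{717} (2016), 47--75; arXiv:1304.1869.

\bibitem{CGH} A. \v{C}ap, A.R. Gover and M. Hammerl, \emph{Holonomy reductions of Cartan geometries and curved orbit decompositions}, Duke Math. J. \textbf{163} (2014), 1035--1070; arXiv:1103.4497.

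\bibitem{CGM} A. \v{C}ap, A.R. Gover and H.R. Macbeth, \emph{Einstein metrics in projective geometry}, Geom. Dedicata \textbf{168} (2014), 235--244; arXiv:1207.0128.

\bibitem{EM} M. Eastwood and V.S. Matveev, \emph{Metric connections in projective differential geometry}, in: Symmetries and Overdetermined Systems of Partial Differential Equations, IMA Vol. Math. Appl. \textbf{144}, Springer, 2008; arXiv:0806.3998.

\bibitem{FG} K. Flood and A.R. Gover, \emph{Metrics in projective differential geometry: the geometry of solutions to the metrizability equation}, arXiv:1802.06329.

\bibitem{FG2} K.J. Flood and A.R. Gover, \emph{Geometry of solutions to the c-projective metrizability equation}, arXiv:2112.15014.

\bibitem{Mik} J. Mike\v{s}, \emph{Geodesic mappings of affine-connected and Riemannian spaces}, J. Math. Sci. \textbf{78} (1996), 311--333.

\bibitem{Sinj} N.S. Sinjukov, \emph{Geodesic Mappings of Riemannian Spaces} (Russian), Nauka, Moscow, 1979.

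\end{thebibliography}

\end{document}
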